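\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rich lines and Zaremba's set modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit spectral gap for sets of $p^{1+\eps}$ linear fractional transformations over $\F_p$ that do not concentrate in Borel cosets, and we apply it to continued fractions. Let $w_M$ be the Hausdorff dimension of the set of real numbers with partial quotients at most $M$. We show that $O_M(p^{2w_M-1+96(1-w_M)^2})$ fractions in $(0,1)$ with prime denominator $p$ have all partial quotients at most $M$.
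\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is expansion in $PGL_2(\F_p)$ with usable constants, and its consequences for fractions with a fixed denominator.

\subsection{The counting problem}
Let $Z_M(p)$ be the set of $1\le a<p$ such that all partial quotients of $a/p$ are at most $M$. Moshchevitin conjectured that $|Z_M(p)|\ll_M p^{2w_M-1}$. Moshchevitin, Murphy, and Shkredov \cite{MMS1} proved that
\begin{equation}\label{eq:old}
|Z_M(p)|\ll_M p^{2w_M-1+\eps(1-w_M)}\qquad\text{for } M\ge M_0(\eps).
\end{equation}
Their argument needs $M_0(\eps)$ to be exponentially large in $1/\eps$.

\subsection{Summary of results}
Our main result, Theorem~\ref{thm:main}, gives
\[
|Z_M(p)|\ll_M p^{2w_M-1+96(1-w_M)^2}
\]
for all $M\ge2$ and all primes $p$. In particular, \eqref{eq:old} holds with $M_0(\eps)=59/\eps$ for small $\eps$.

This follows from Theorem~\ref{thm:hyp}, an incidence estimate for an $N\times N$ family of translates of a hyperbola, with a saving of $N^{-1/48}$ in the error term. When $N$ is a small power of $p$, the best earlier saving known to us is $N^{-\kappa}$, for a very small unspecified $\kappa>0$ \cite{MMS2}. We compare the two in Section~\ref{sec:earlier}.

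We do not prove Moshchevitin's conjecture. Like \cite{MMS1}, we use only the number of intervals needed to cover $Z_M(p)$ and $Z_M(p)^{-1}$. Proposition~\ref{prop:limit} shows that this information cannot remove the quadratic term, or lower the constant $96$ below $2$.

\subsection{Methods}
The passage from continued fractions to hyperbolas is taken from \cite{Mos,MMS1}. The earlier incidence estimates use the $\ell^2$-flattening method of Bourgain and Gamburd \cite{BG}. There one convolves a measure with itself until it is spread over more than $p^2$ elements, at which point quasirandomness applies \cite{SX,Gow}. Every convolution halves the final exponent.

We avoid flattening altogether. First, we show that $p^{1+\eps}$ elements are already enough (Theorem~\ref{thm:gap}). As in Helfgott's work \cite{Hel}, we play conjugacy classes against centralizers. Cosets of centralizers are essentially lines in $\PP^3$, and we control them with the recent Szemer\'edi--Trotter theorem in positive characteristic of Lewko \cite{Lew} and Miao and Xie \cite{MX}.

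Second, we show that the random walk attached to the hyperbolas spreads at the full rate until it occupies $p^{6/5}$ elements, whereas injectivity of reduction modulo $p$ only gets as far as $p$. For this we combine the trace congruence of Sarnak and Xue \cite{SX} with the estimate behind Linnik's basic lemma \cite{ELMV}. Lattice point counts were used earlier to get explicit spectral gaps for thin groups of large dimension \cite{Gam,CM}. Our walk has dimension $1/2$, which is outside their range.

\subsection{Notation}
Throughout, $p$ is a prime, which we may take to be large, and $[N]=\{1,\dots,N\}$. An \emph{interval of length $N$} in $\F_p$ is a translate of $[N]$. For $B\subseteq\F_p$, the set $B^{-1}$ consists of the inverses of the non-zero elements of $B$. Besides Vinogradov's symbols, we write $X\lesssim Y$ if $X\ll_\eps p^\eps Y$ for every $\eps>0$.

Let $G=PGL_2(\F_p)$, and let $\pi$ be the representation $\pi(g)f(x)=f(g^{-1}x)$ on functions $f\colon\PP^1(\F_p)\to\mathbb C$ of mean zero. It is irreducible of dimension $p$. For a function $\mu\ge0$ on $G$, put
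\[
\pi(\mu)=\sum_g\mu(g)\pi(g),\qquad
\rho(\mu)=\max_{x,y\in\PP^1(\F_p)}\ \sum_{gx=y}\mu(g).
\]
Thus $\rho(\mu)$ is the largest mass of a coset of a Borel subgroup. Norms of functions are taken with respect to counting measure, and $\|\pi(\mu)\|$ is the operator norm. We write $\mu^\sim(g)=\mu(g^{-1})$, and $\mu^{(j)}$ is the $j$-fold convolution of $\mu$.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:hyp} states the incidence estimate and deduces bounds for popular products.
\item Section~\ref{sec:cf} contains the application to continued fractions.
\item Section~\ref{sec:lft} states the spectral gap for large sets of transformations.
\item Section~\ref{sec:walk} derives the incidence estimate from this gap.
\item Sections~\ref{sec:lines} and~\ref{sec:gap} prove the gap.
\item The Appendix proves the lattice point count used in Section~\ref{sec:walk}.
\end{itemize}

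\section{Bounds for modular hyperbolas and popular products}\label{sec:hyp}

The following theorem is proved in Section~\ref{sec:walk}.

\begin{thm}\label{thm:hyp}
Let $A,B\subseteq\F_p$ and let $1\le N\le\sqrt p$ be an integer. The number $I$ of solutions to
\[
(a+2h)(b+2h')=-1,\qquad a\in A,\quad b\in B,\quad h,h'\in[N],
\]
satisfies
\[
\left|I-\frac{N^2|A||B|}{p+1}\right|\lesssim N^{2-1/48}\sqrt{|A||B|}.
\]
\end{thm}

For $N$ near $\sqrt p$, larger savings come from bilinear forms with Kloosterman sums, see \cite{BP}. For large $M$ our application needs $N=p^{O(1/M)}$.

\begin{cor}\label{cor:int}
If each of $A,B\subseteq\F_p$ is covered by $K$ intervals of length $N\le\sqrt p$, then
\[
|A\cap B^{-1}|\lesssim \frac{(KN)^2}p+KN^{1-1/48}.
\]
\end{cor}

\begin{proof}
The sets $A'=A-2\cdot[N]$ and $B'=-B-2\cdot[N]$ have at most $3KN$ elements each. Every solution of $ab=1$ with $a\in A$, $b\in B$ gives $N^2$ solutions of the equation in Theorem~\ref{thm:hyp} for $A'$ and $B'$, and these are all distinct.
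\end{proof}

Call $A\subseteq\F_p$ \emph{$(w,C)$-thin} if, for every integer $1\le N\le p$, it can be covered by at most $C(p/N)^w$ intervals of length $N$.

\begin{cor}\label{cor:thin}
Let $0<w<1$ and $\eta=1-w$. If $A$ and $B$ are $(w,C)$-thin, then
\[
|A\cap B^{-1}|\lesssim_C p^{1-\frac{2\eta}{1+48\eta}}
=p^{2w-1+\frac{96\eta^2}{1+48\eta}}.
\]
\end{cor}

\begin{proof}
If $\eta\ge1/48$, this follows from $|A|\le Cp^w$. Otherwise put $\delta=p^{-\eta/(1+48\eta)}$ and $N=\lfloor\delta^{-48}\rfloor\le\sqrt p$. Corollary~\ref{cor:int} applies with $KN\le Cp(p/N)^{-\eta}\ll_C p\delta$ and $N^{-1/48}\ll\delta$. Both of its terms are then $O_C(p\delta^2)$.
\end{proof}

The term of order $\eta^2$ in the exponent is necessary.

\begin{prop}\label{prop:limit}
Let $0<w<1$ and $\eta=1-w$. There is $C=C(w)$ such that for every large $p$ there are $(w,C)$-thin sets $A,B\subseteq\F_p$ with
\[
|A\cap B^{-1}|\gg_w p^{2w-1+\frac{2\eta^2}{1+\eta}}.
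\]
\end{prop}

\begin{proof}
Put $L=p^{\eta/(1+\eta)}$, so that the required size is $(p/L)^w$. Fix a self-similar Cantor set $\mathcal C\subset[0,1]$ of dimension $w$, and let $A_0$ be the set of integers $1\le a<p$ within distance $L$ of $p\,\mathcal C$. Then $A_0$ satisfies the covering condition for $N\ge L$, and $|A_0|\asymp_w L(p/L)^w$. By averaging, there is $t\in\F_p$ with
\[
|A_0^{-1}\cap(A_0+t)|\ge|A_0|^2/p\asymp_w(p/L)^w.
\]
Let $B$ be a subset of this intersection of size $\asymp_w(p/L)^w$, and let $A=B^{-1}$. For $N\ge L$ both sets inherit the covering condition from $A_0$. For $N<L$ we use one interval for each point.
\end{proof}

\section{Application to continued fractions}\label{sec:cf}

A reduced fraction $a/q\in(0,1)$ has a unique expansion $a/q=[0;b_1,\dots,b_s]$ with $b_s\ge2$. Let $Z_M(q)$ be the set of numerators $a$ for which every $b_j$ is at most $M$.

\subsection{Zaremba's conjecture}
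Zaremba \cite{Zar} conjectured that there is an $M$ such that $Z_M(q)$ is non-empty for all $q\ge2$. Bourgain and Kontorovich \cite{BK} proved this for a set of $q$ of density one. Proofs for prime $q$ and for all $q$ appear in recent preprints of Shkredov \cite{Shk} and Zhang \cite{Zha}. These results concern lower bounds, and we make no use of them.

\subsection{Earlier upper bounds}\label{sec:earlier}
Let $M\ge2$. Let $F_M$ be the set of irrational numbers in $[0,1]$ with partial quotients at most $M$, and let $w_M$ be its Hausdorff dimension. Hensley \cite{Hen2} showed that
\begin{equation}\label{eq:dim}
1-w_M\sim\frac6{\pi^2M}\qquad(M\to\infty).
\end{equation}
He also showed \cite{Hen1} that for $Q\ge1$
\begin{equation}\label{eq:hensley}
\bigl|\{x/y=[0;b_1,\dots,b_k]\colon k\ge0,\ b_j\in[M],\ y\le Q\}\bigr|\ll_M Q^{2w_M}.
\end{equation}

From \eqref{eq:hensley}, Moshchevitin \cite{Mos} deduced $|Z_M(p)|\ll_Mp^{w_M}$. The bound \eqref{eq:old} improves this for large $M$; its exponent exceeds $2w_M-1$ by $O(1/(M\log M))$.

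Later, Moshchevitin, Murphy, and Shkredov \cite[Lemma~4]{MMS2} stated a version of Theorem~\ref{thm:hyp} with an unspecified absolute constant $\kappa>0$ in place of $1/48$. Inserted into the proof of Corollary~\ref{cor:thin}, it gives an excess of at most $2\kappa^{-1}(1-w_M)^2$, so the quadratic shape of our bound is implicit in their work. However, their $\kappa$ is exponentially small in the reciprocal of the flattening exponent, which is itself small, and the resulting bound beats $p^{w_M}$ only for $M\gg1/\kappa$. Our contribution is the value $1/48$ and the method that produces it.

\subsection{New results}

\begin{thm}\label{thm:main}
For every $M\ge2$, every $\eps>0$, and every prime $p$,
\[
|Z_M(p)|\ll_{M,\eps}p^{\,2w_M-1+\frac{96(1-w_M)^2}{1+48(1-w_M)}+\eps}.
\]
In particular, $|Z_M(p)|\ll_Mp^{2w_M-1+96(1-w_M)^2}$.
\end{thm}

The first bound beats $p^{w_M}$ as soon as $w_M>47/48$. By \eqref{eq:dim} and $576/\pi^2<59$, the second gives \eqref{eq:old} with $M_0(\eps)=59/\eps$ for all small $\eps$.

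\begin{proof}
Let $A$ be the set of $1\le a<p$ such that $a/p=[0;b_1,\dots,b_s]$ with all $b_j\le M$, where now $b_s=1$ is allowed. Then $Z_M(p)\subseteq A$. Let $a\in A$, and let $x_k/y_k$ be the convergents of this expansion. We have $ay_{s-1}\equiv\pm1\pmod p$ and $y_{s-1}/p=[0;b_s,\dots,b_1]$. Hence $A\subseteq B^{-1}$, where $B=A\cup(-A)$.

Given $1\le N\le p$, put $Q=\sqrt{p/N}$ and let $k$ be the largest index with $y_k\le Q$. Then $Q<y_{k+1}\le(M+1)y_k$, so
\[
\left|a-p\,\frac{x_k}{y_k}\right|\le\frac p{y_ky_{k+1}}\le(M+1)N.
\]
By \eqref{eq:hensley} there are $O_M((p/N)^{w_M})$ possibilities for $x_k/y_k$. Thus $A$ and $B$ are $(w_M,O_M(1))$-thin, and Corollary~\ref{cor:thin} applies.
\end{proof}

For the remaining small values of $M$, a power saving follows quickly from known results on Fourier decay. We record this for completeness.

\begin{prop}
For every $M\ge2$ there is $c_M>0$ such that $|Z_M(q)|\ll_Mq^{w_M-c_M}$ for all $q$.
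\end{prop}

\begin{proof}
Let $\nu$ be the normalized $w_M$-dimensional Hausdorff measure on $F_M$. It is Ahlfors regular, and Jordan and Sahlsten \cite{JS} proved that $|\hat\nu(\xi)|\ll_M|\xi|^{-c}$ for some $c=c(M)\in(0,1)$. Let $q$ be large and $K=q^c$. If $a\in Z_M(q)$, then $a/q$ is within $q^{-2}$ of $F_M$, so the interval of radius $2/(qK)$ about $a/q$ has measure $\gg_M(qK)^{-w_M}$. These intervals are disjoint. Majorizing their union by a Fej\'er kernel in the variable $qx$ gives
\[
|Z_M(q)|(qK)^{-w_M}\ll_M\frac1K\sum_{|j|\le K}|\hat\nu(jq)|\ll_M\frac1K.
\]
So we may take $c_M=c(1-w_M)$.
\end{proof}

\section{Bounds for large sets of linear fractional transformations}\label{sec:lft}

Let $A,B\subseteq\PP^1(\F_p)$ and let $\mu$ be a probability measure on $G$. Subtracting the means from $1_A$ and $1_B$ gives
\begin{equation}\label{eq:mixing}
\left|\sum_g\mu(g)|gA\cap B|-\frac{|A||B|}{p+1}\right|\le\|\pi(\mu)\|\sqrt{|A||B|}.
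\end{equation}
The next theorem is therefore an explicit form, for large families, of Bourgain's incidence theorem for hyperbolas \cite{Bou}. It is proved in Section~\ref{sec:gap}.

\begin{thm}\label{thm:gap}
If $S\subseteq G$ and $|S|\le p^2$, then
\[
\|\pi(1_S)\|\ll(\log p)^{1/4}p^{1/8}|S|^{7/8}+\sqrt{\rho(1_S)|S|}.
\]
\end{thm}

If $\rho(1_S)\le p^{-\eps}|S|$, this saves a power of $p$ once $|S|\ge p^{1+\eps}$. The threshold $p$ is sharp: the subgroup $S$ of index two in a non-split torus has $|S|=(p+1)/2$, $\rho(1_S)=1$, and $\|\pi(1_S)\|=|S|$.

\begin{cor}\label{cor:measure}
If $\mu$ is a probability measure on $G$ supported on at most $p^2$ elements, then
\[
\|\pi(\mu)\|\lesssim p^{1/8}\|\mu\|_{8/7}+\rho(\mu)^{1/2}.
\]
\end{cor}

\begin{proof}
Write $\mu=\int_0^11_{S_t}\,dt$, where $S_t=\{\mu>t\}$. We have $|S_t|^{7/8}\le\|\mu\|_{8/7}/t$ and $\rho(1_{S_t})|S_t|\le\rho(\mu)/t^2$. For $t\ge p^{-3}$ we integrate the bound of Theorem~\ref{thm:gap}. The range $t<p^{-3}$ contributes at most $1/p$, which is acceptable because $\rho(\mu)\ge1/(p+1)$.
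\end{proof}

\section{Proof of Theorem~\ref{thm:hyp}}\label{sec:walk}

Let $\Gamma=PSL_2(\Z)$, and let $u,\sigma\in\Gamma$ be given by $ux=x+2$ and $\sigma x=-1/x$. Let $\lambda_L$ be the uniform probability measure on $\{u^h\colon h\in[L]\}$, and put
\[
\theta=\lambda_N^\sim*\delta_\sigma*\lambda_N.
\]
This is a symmetric probability measure on $\Gamma$. We denote the image of a measure in $G$ by a bar, and $\|\gamma\|$ is the Euclidean norm of the entries of $\gamma$.

The equation in Theorem~\ref{thm:hyp} says that $u^{-h'}\sigma u^ha=b$. By \eqref{eq:mixing}, it suffices to prove that
\begin{equation}\label{eq:goal}
\|\pi(\bar\theta)\|\ll_\eps p^\eps N^{-1/48}.
\end{equation}
This is trivial for $N<p^\eps$. For the rest of the section we fix $\eps$, assume that $p^\eps\le N\le\sqrt p$ and that $p$ is large in terms of $\eps$, and let all implied constants depend on $\eps$.

\subsection{The walk in the modular group}

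\begin{lem}\label{lem:walk}
Let $N\le Z\le p^{6/5}$, and define $j\ge1$ by $N^j\le Z<N^{j+1}$. There is a probability measure $\mu_Z$ on $\Gamma$ with the following properties.
\begin{enumerate}
\item For each $J\ge j$ there is a probability measure $\omega$ with $\theta^{(J)}\le2\,\omega*\mu_Z$.
\item The support of $\mu_Z$ has $O(Z)$ elements. Each has norm $O(Z)$ and is a product of $O(N)$ factors $\sigma,u^{\pm1}$.
\item $\|\mu_Z\|_2\ll Z^{-1/2}$.
\item $\mu_Z(\gamma H)\ll(N/Z)^{1/2}$ for every $\gamma\in\Gamma$ and every abelian subgroup $H\le\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $j\le2/\eps$. Put $L=\lfloor Z/N^j\rfloor<N$ and
\[
\mu_Z=(\lambda_L^\sim*\delta_\sigma*\lambda_N)*\theta^{(j-1)}.
\]
Covering $[N]$ by $\lceil N/L\rceil\le2N/L$ translates of $[L]$ gives (1). The support consists of words $u^{h_0}\sigma u^{h_1}\cdots\sigma u^{h_j}$ with $|h_0|\le L$ and $|h_i|\le N$, which gives (2).

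The other two parts are estimates of Kesten's type \cite{Kes}. The group $\Theta$ generated by $u$ and $\sigma$ is the free product $\langle u\rangle*\langle\sigma\rangle$. Let measures act on $\ell^2(\Theta)$ by left convolution, and let $P$ be the projection onto the span of the reduced words that begin with $\sigma$. Then $\sigma P\sigma=1-P$, so $\sigma=\sigma P+P\sigma$. The translates of the range of $P$ by distinct powers of $u$ are orthogonal, so $\|\lambda_L^\sim P\|_{\rm op}=L^{-1/2}$ and $\|P\lambda_N\|_{\rm op}=N^{-1/2}$. Hence
\[
\|\lambda_L^\sim*\delta_\sigma*\lambda_N\|_{\rm op}\le2L^{-1/2},\qquad
\|\theta\|_{\rm op}\le2N^{-1/2}.
\]
The same bounds hold on $\ell^2(\Gamma)$, which is a sum of copies of $\ell^2(\Theta)$.

If $j=1$, then $\|\mu_Z\|_2=(LN)^{-1/2}$. If $j\ge2$, we apply the operator bounds to all factors but the last, and use $\|\theta\|_2=1/N$. This gives (3). Finally, as $F$ runs through a F\o lner sequence in $H$,
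\[
\mu_Z(\gamma H)=\lim\frac{\langle\mu_Z*1_F,1_{\gamma F}\rangle}{|F|}
\le\|\mu_Z\|_{\rm op}\ll(LN^{j-1})^{-1/2},
\]
which is (4).
\end{proof}

\subsection{Non-concentration in Borel cosets}
For $s,s'\in SL_2(\Z)$, put $t_1=\tr s$, $t_2=\tr s'$, and $t_3=\tr(s^{-1}s')$. Fricke's identity reads
\begin{equation}\label{eq:fricke}
\Delta(s,s'):=\tr[s,s']-2=t_1^2+t_2^2+t_3^2-t_1t_2t_3-4.
\end{equation}
Over any field, $\Delta$ vanishes exactly when $s$ and $s'$ have a common eigenline over the algebraic closure.

If $\Delta(s,s')=0$ in $\Z$, then $s$ and $s'$ commute. Indeed, if the common eigenline is rational, then in a suitable basis of $\Z^2$ both matrices are upper triangular with diagonal $\pm(1,1)$. Otherwise a Galois conjugate of it is a second common eigenline.

\begin{lem}\label{lem:borel}
If $N^{J+1}>p^{6/5}$, then $\rho(\bar\theta^{(J)})\ll p^{-1/20}$.
\end{lem}

\begin{proof}
Convolution with a probability measure does not increase $\rho$. In the equation $u^{-h'}\sigma u^hx=y$, the value of $h$ determines $h'$ if $y\ne\infty$, and there is at most one possible $h$ if $y=\infty$. So $\rho(\bar\theta)\le1/N$, and we may assume that $N\le p^{1/20}$.

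Take $Z=cp^{1/6}$ with a small constant $c>0$. Suppose that $\gamma_0,\gamma_1,\gamma_2$ lie in the support of $\mu_Z$ and all map $x$ to $y$ modulo $p$. Lift them to $SL_2(\Z)$. Then $s=\gamma_0^{-1}\gamma_1$ and $s'=\gamma_0^{-1}\gamma_2$ both fix $x$, so $p$ divides $\Delta(s,s')$. Since $s^{-1}s'=\gamma_1^{-1}\gamma_2$, all three traces in \eqref{eq:fricke} are $O(Z^2)$. Thus $|\Delta(s,s')|<p$ if $c$ is small, so $\Delta(s,s')=0$ and $s,s'$ commute.

It follows that the elements of the support that map $x$ to $y$ lie in one coset of an abelian subgroup of $\Gamma$. By parts (1) and (4) of Lemma~\ref{lem:walk},
\[
\rho(\bar\theta^{(J)})\le2\rho(\bar\mu_Z)\ll(N/Z)^{1/2}\ll p^{-7/120}\le p^{-1/20}.\qedhere
\]
\end{proof}

\subsection{Collisions modulo $p$}
The following count is proved in the Appendix.

\begin{lem}\label{lem:triples}
Let $p\le Y\le p^2$. The number of triples $\gamma_0,\gamma_1,\gamma_2\in SL_2(\Z)$ such that
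\[
\|\gamma_i\|\le Y,\qquad \gamma_0\equiv\gamma_1\equiv\gamma_2\pmod p,
\]
and $\gamma_0^{-1}\gamma_1$ does not commute with $\gamma_0^{-1}\gamma_2$, is $\lesssim(Y/p)^6$.
\end{lem}

We use it with $Y\asymp p^{6/5}$, where $(Y/p)^6\asymp Y$.

\begin{lem}\label{lem:flat}
If $Y=p^{6/5}$ and $N^{J+1}>Y$, then $\|\bar\theta^{(J)}\|_{8/7}\lesssim Y^{-1/8}$.
\end{lem}

\begin{proof}
For $g\in G$, let $r(g)$ be the number of elements of the support of $\mu_Y$ that reduce to $g$. Lift these elements to matrices in $SL_2(\Z)$ that are congruent modulo $p$. Let $\gamma_0,\gamma_1$ be two distinct ones and put $s=\gamma_0^{-1}\gamma_1$. Since $\tr s=2-\det(s-I)\equiv2\pmod{p^2}$, either $s$ is hyperbolic or it is conjugate to $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ with $m$ a non-zero multiple of $p$.

In $\Gamma\cong\Z/2\Z*\Z/3\Z$ the latter matrix is a cyclically reduced word of length $2|m|\ge2p$, while $s$ has length $O(N)=O(\sqrt p)$. So $s$ is hyperbolic. Its centralizer in $\Gamma$ is then generated by one hyperbolic element, and contains $O(\log p)$ elements of norm $O(Y^2)$.

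Hence, if $r(g)$ exceeds a large multiple of $\log p$, at least half of the $r(g)^3$ triples above $g$ are of the kind counted in Lemma~\ref{lem:triples}. Therefore
\[
\sum_gr(g)^3\lesssim\sum_gr(g)+(Y/p)^6\ll Y.
\]
By Cauchy--Schwarz, $\bar\mu_Y(g)^2\le r(g)\sum_{\gamma\mapsto g}\mu_Y(\gamma)^2$. H\"older's inequality and Lemma~\ref{lem:walk}(3) now give
\[
\|\bar\mu_Y\|_{3/2}\le\Bigl(\sum_gr(g)^3\Bigr)^{1/6}\|\mu_Y\|_2\lesssim Y^{-1/3}.
\]
So $\|\bar\mu_Y\|_{8/7}\le\|\bar\mu_Y\|_1^{5/8}\|\bar\mu_Y\|_{3/2}^{3/8}\lesssim Y^{-1/8}$, and Lemma~\ref{lem:walk}(1) finishes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Let $Y=p^{6/5}$, and choose $J\ge1$ with $N^J\le Y<N^{J+1}$. The support of $\theta^{(J)}$ has $O(N^{J+1})=O(p^{17/10})$ elements, so Corollary~\ref{cor:measure} applies. Since $\pi(\bar\theta)$ is self-adjoint, Lemmas~\ref{lem:borel} and~\ref{lem:flat} give
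\[
\|\pi(\bar\theta)\|^J=\|\pi(\bar\theta^{(J)})\|
\lesssim(p/Y)^{1/8}+p^{-1/40}=2Y^{-1/48}\le2N^{-J/48}.
\]
Taking $J$th roots proves \eqref{eq:goal}.
\end{proof}

\section{Rich lines in three-space}\label{sec:lines}

We need the following theorem of Lewko \cite[Theorem~1]{Lew}; see also \cite{MX}.

\begin{thm}[Lewko]\label{thm:ST}
In the affine plane over a field of characteristic $p$, any $m$ points and $L$ lines determine at most $3(mL)^{2/3}+m+L+2mL/p$ incidences.
\end{thm}

The same bound holds in $\PP^2(\F_p)$, because over an extension field some line misses all the points. Hence $m$ points of $\PP^2(\F_p)$ determine
\begin{equation}\label{eq:rich}
O\!\left(\frac{m^2}{k^3}+\frac mk\right)\text{ lines with at least $k$ points, provided that } k\ge2+\frac{4m}p.
\end{equation}

We need a bound of Beck's type \cite{Beck} for $n$ points in $\PP^3$ in the range $k\le n/p$. This is the range in which projecting to a plane and applying \eqref{eq:rich} gives nothing.

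\begin{prop}\label{prop:beck}
Let $2p\le n\le p^2$. Let $S\subseteq\PP^3(\F_p)$ have at most $n$ points, with at most $m_0=p^{1/3}n^{2/3}$ on any plane. For a line $\ell$, write $|\ell|=|\ell\cap S|$. Then
\[
\sum_{|\ell|\ge k}|\ell|^2\ll\frac{n^2}{\sqrt k}\qquad\text{for }2\le k\le n/p.
\]
\end{prop}

\begin{proof}
For $2\le k\le p+1$, let $\cL$ be the set of lines with $k\le|\ell|<2k$, and put $t=k^2|\cL|/n^2$. We will show that
\begin{equation}\label{eq:t}
t\ll k^{-1/2}+(k/n)^{1/2}.
\end{equation}
Summing this over $k,2k,4k,\dots$ gives $O(k^{-1/2}+(p/n)^{1/2})$, which proves the proposition. Two points determine a line, so $t\ll1$, and we may assume that $k\ge14$.

\smallskip
\emph{Case 1: $k\le8m_0/p=8(n/p)^{2/3}$.}
Write $m_\Pi=|\Pi\cap S|$ for a plane $\Pi$. The $p+1$ planes through a line $\ell$ partition $S\setminus\ell$. So at least half of them have $m_\Pi\le p+1+2n/(p+1)\le3p$, and \eqref{eq:rich} applies in these planes. Summing over all planes, we have $\sum m_\Pi\ll np^2$ and $\sum m_\Pi^2\ll n^2p+np^2$. Therefore
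\[
p|\cL|\ll\sum_\Pi\left(\frac{m_\Pi^2}{k^3}+\frac{m_\Pi}k\right)\ll\frac{n^2p}{k^3}+\frac{np^2}k.
\]
Thus $t\ll1/k+pk/n\ll k^{-1/2}$.

\smallskip
\emph{Case 2: $k>8m_0/p$.}
Join two points of $S$ if they span a line of $\cL$, and let $E$ be the adjacency matrix of this graph. Put $e=\tr E^2\asymp tn^2$. We count triangles in two ways.

Each point lies on at most $2n/k$ lines of $\cL$. So $E$ is the positive semidefinite matrix $\sum_{\ell\in\cL}1_\ell1_\ell^T$ minus a diagonal matrix with entries at most $2n/k$, and all its eigenvalues are at least $-2n/k$. The largest one is at least $e/n$. Hence
\begin{equation}\label{eq:lower}
\tr E^3\ge(e/n)^3-2ne/k.
\end{equation}

At most $2ke$ ordered triangles are collinear. Let $\Pi$ be a plane containing a non-collinear triangle. Choose a line $\ell_0\subset\Pi$ with $|\ell_0|$ maximal, and let $m$ be the number of points of $S$ in $\Pi\setminus\ell_0$. Each line of $\cL$ in $\Pi$ other than $\ell_0$ contains at least $k-1$ of these points; in particular $m\ge k-1$. Since $k-1\ge2+4m_0/p$, the bound \eqref{eq:rich} shows that $\Pi$ contains $L\ll m^2/k^3+m/k$ lines of $\cL$.

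If $m\le k^2$, then $\Pi$ contains at most $L^3\ll m^3/k^3$ non-collinear triangles. If $m>k^2$, then $\Pi$ contains $O(k^2L)=O(m^2/k)$ edges, and hence $O(m^3/k^{3/2})$ triangles.

On the other hand, every line of $\Pi$ misses at least $m$ points of $S\cap\Pi$, so at least $m^3$ ordered triples from $S$ span $\Pi$. Thus the sum of $m^3$ over all these planes is at most $n^3$, and
\[
\tr E^3\ll ke+n^3k^{-3/2}.
\]
Comparing with \eqref{eq:lower} gives $t^3\ll t/k+tk/n+k^{-3/2}$, which implies \eqref{eq:t}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

We regard $G$ as a subset of $\PP^3(\F_p)$, the projective space of $2\times2$ matrices. For $x,y\in\PP^1(\F_p)$, represented by vectors $\tilde x,\tilde y$, let $\Pi_{x,y}$ be the plane $\det(g\tilde x,\tilde y)=0$. It meets $G$ in $\{g\colon gx=y\}$.

For $1\ne s\in G$, represented by a matrix $\tilde s$, let $T_s\le G$ be the image of the unit group of $\F_p+\F_p\tilde s$. This is the intersection of $G$ with the line through $1$ and $s$. The subgroups of this form partition $G\setminus\{1\}$, and their left cosets lie on pairwise distinct lines.

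If $g$ commutes with $s$, then $g\tilde sg^{-1}=\pm\tilde s$, and the plus sign holds only for $g\in T_s$. So $T_s$ has index at most two in the centralizer of $s$.

\subsection{Mean squares of matrix coefficients}
In the next two lemmas, $f$ and $f'$ are unit vectors in the space of $\pi$.

\begin{lem}\label{lem:class}
If $C\ne\{1\}$ is a conjugacy class of $G$, then $\sum_{c\in C}|\langle\pi(c)f,f\rangle|^2\ll p$.
\end{lem}

\begin{proof}
Let $G$ act by conjugation on the operators on the space of $\pi$, with the Hilbert--Schmidt inner product. If $P$ is the projection onto $f$, then $|\langle\pi(c)f,f\rangle|^2=\langle\pi(c)P\pi(c)^{-1},P\rangle$. Averaging over $C$ acts on an irreducible constituent with character $\chi$ as the scalar $\chi(C)/\chi(1)$. By the character table \cite[Section~5.2]{FH}, this scalar has modulus at most $2/(p-1)$, unless $\chi$ is one of the two linear characters.

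By Schur's lemma, the isotypic component of a linear character is either zero or spanned by a unitary operator $U$. The projection of $P$ onto it has squared norm $|\langle Uf,f\rangle|^2/p\le1/p$. So the average of $|\langle\pi(c)f,f\rangle|^2$ over $C$ is at most $4/(p-1)$. Finally, $|C|\le p(p+1)$.
\end{proof}

\begin{lem}\label{lem:plane}
Let $\Pi$ be a plane. Put $z=f(x_0)\overline{f'(y_0)}$ if $\Pi=\Pi_{x_0,y_0}$, and $z=0$ if $\Pi$ is not of this form. Then
\[
\sum_{g\in\Pi\cap G}|\langle\pi(g)f,f'\rangle-z|^2\le3p.
\]
\end{lem}

\begin{proof}
In the first case let $\Omega$ be the set of pairs $(x,y)$ with $x\ne x_0$ and $y\ne y_0$. In the second case let $\Omega$ consist of all pairs. For $g\in\Pi\cap G$ we have
\[
\langle\pi(g)f,f'\rangle-z=\sum_{(x,y)\in\Omega}f(x)\overline{f'(y)}\,1_{\Pi\cap\Pi_{x,y}}(g)=\sum_\ell F(\ell)1_\ell(g),
\]
where we have grouped the pairs according to the line $\ell=\Pi\cap\Pi_{x,y}$.

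In the dual space, the planes $\Pi_{x,y}$ form a smooth quadric, and the planes containing $\ell$ form a line through the point $\Pi$. This line meets the quadric at most twice unless it is a ruling. Rulings through $\Pi$ exist only in the first case, where they are $x=x_0$ and $y=y_0$. So each $\ell$ arises from at most two pairs in $\Omega$, and $\sum|F(\ell)|^2\le2$. Also $\sum F(\ell)=z$, because $f$ and $f'$ have mean zero. Two distinct lines of $\Pi$ meet in exactly one point, so
\[
\sum_{g\in\Pi}\Bigl|\sum_\ell F(\ell)1_\ell(g)\Bigr|^2=p\sum_\ell|F(\ell)|^2+|z|^2\le2p+1.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $n=|S|$. The theorem is trivial for $n<2p$, so assume that $2p\le n\le p^2$, and put $m_0=p^{1/3}n^{2/3}$. As long as some plane contains more than $m_0$ of the remaining points of $S$, remove those points. This gives a partition $S=S_0\cup S_1\cup\dots\cup S_d$. The sets $S_1,\dots,S_d$ lie in distinct planes and have more than $m_0$ points each, and $S_0$ satisfies the hypotheses of Proposition~\ref{prop:beck}.

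We treat the removed points first. Let $f,f'$ be unit vectors, and let $\sum'$ run over those $i\ge1$ whose plane has the form $\Pi_{x_i,y_i}$. The pairs $(x_i,y_i)$ are distinct, and $|S_i|\le\rho(1_S)$ for these $i$. By Lemma~\ref{lem:plane} and Cauchy--Schwarz,
\begin{align*}
|\langle\pi(1_{S\setminus S_0})f,f'\rangle|
&\le\sum_{i=1}^d\sqrt{3p|S_i|}+{\sum_i}'|S_i||f(x_i)||f'(y_i)|\\
&\le n\sqrt{3p/m_0}+\sqrt{\rho(1_S)\,n}.
\end{align*}
This is acceptable, since $\sqrt{p/m_0}=(p/n)^{1/3}$.

Now put $R=\pi(1_{S_0})$, and choose a unit vector $f$ with $RR^*f=\|R\|^2f$. Let $r(s)$ be the number of ways to write $s=g_1^{-1}g_2$ with $g_1,g_2\in S_0$. By Cauchy--Schwarz,
\begin{equation}\label{eq:conj}
\begin{split}
\|R\|^4&=\Bigl\|\sum_{g\in S_0}R\pi(g)^{-1}f\Bigr\|_2^2
\le n\sum_{g\in S_0}\|R\pi(g)^{-1}f\|_2^2\\
&=n\sum_sr(s)\sum_{g\in S_0}\langle\pi(gsg^{-1})f,f\rangle.
\end{split}
\end{equation}
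The term $s=1$ contributes at most $n^3$.

For a subgroup $T=T_s$, put
\[
e(T)=\sum_{\ell\in G/T}|\ell\cap S_0|^2=\sum_{s'\in T}r(s').
\]
If $s\ne1$, each fibre of $g\mapsto gsg^{-1}$ is a union of at most two left cosets of $T_s$. By Cauchy--Schwarz and Lemma~\ref{lem:class}, the inner sum in \eqref{eq:conj} is therefore $O(\sqrt{p\,e(T_s)})$. It is also at most $n$ in modulus. Hence
\begin{equation}\label{eq:R}
\|R\|^4\ll n^3+n\sum_{s\ne1}r(s)\min\Bigl(n,\sqrt{p\,e(T_s)}\Bigr).
\end{equation}

If $e(T)\ge2kn$, then the cosets with fewer than $k$ points of $S_0$ contribute at most half of $e(T)$. So for $2\le k\le n/p$, Proposition~\ref{prop:beck} gives
\begin{equation}\label{eq:tail}
\sum_{\substack{s\ne1\\ e(T_s)\ge2kn}}r(s)\le\sum_{T\colon e(T)\ge2kn}e(T)
\le2\sum_{|\ell\cap S_0|\ge k}|\ell\cap S_0|^2\ll\frac{n^2}{\sqrt k}.
\end{equation}

We split the sum in \eqref{eq:R} according to the size of $e(T_s)$. The range $e(T_s)<4n$ contributes $O(n^2\sqrt{pn})$, because $\sum r(s)\le n^2$. By \eqref{eq:tail}, so does each dyadic range $2kn\le e(T_s)<4kn$ with $2\le k\le n/p$. In the remaining range $e(T_s)\ge2n^2/p$, we bound the minimum by $n$ and use \eqref{eq:tail} with $k=n/p$, with the same result. Thus $\|R\|^4\ll p^{1/2}n^{7/2}\log p$, as required.
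\end{proof}

\appendix
\section{Triples of congruent matrices}

Here we prove Lemma~\ref{lem:triples}. The arithmetic input is the following bound, which goes back to Venkov and Pall. We quote it from \cite[Proposition~3.4]{ELMV}.

\begin{thm}\label{thm:pall}
Let $D$ be a non-degenerate integral ternary quadratic form, and let $q=q_1x^2+q_2xy+q_3y^2$ be a non-degenerate integral binary form. Let $f^2$ be the largest square dividing $\gcd(q_1,q_2,q_3)$. Then the number of embeddings of $(\Z^2,q)$ into $(\Z^3,D)$, modulo $SO_D(\Z)$, is $O_{D,\eps}(f\max_i|q_i|^\eps)$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:triples}]
Put $s=\gamma_0^{-1}\gamma_1$ and $s'=\gamma_0^{-1}\gamma_2$. These matrices are congruent to $I$ modulo $p$, so
\[
\tr s=2+p^2a,\qquad\tr s'=2+p^2b,\qquad\tr(s^{-1}s')=2+p^2c
\]
with integers $a,b,c=O(Y^2/p^2)$. The group $\langle s,s'\rangle$ does not depend on the order of the $\gamma_i$, so we may assume that $|a|\ge|b|,|c|$. Since $s$ and $s'$ do not commute, $\Delta(s,s')\ne0$; in particular $a\ne0$, by \eqref{eq:fricke}.

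Fix a dyadic range $X\le|a|<2X$, where $1\le X\ll Y^2/p^2$, and put $K=Y^2/(p^2X)$. We show that the pairs $(s,s')$ fall into $\lesssim X^3$ classes under simultaneous conjugation by $SL_2(\Z)$, and that each class comes from $\lesssim K^2$ triples. Summing $X^3K^2=XY^4/p^4$ over dyadic $X$ then proves the lemma.

\smallskip
\emph{Counting classes.}
Let $D(v)=v_2^2-4v_1v_3$ and
\[
v(s)=p^{-1}(s_{21},\,s_{22}-s_{11},\,-s_{12})\in\Z^3.
\]
The matrix $s$ is determined by $v(s)$ and its trace. Conjugation by $SL_2(\Z)$ acts on $v(s)$ through a subgroup of finite index in $SO_D(\Z)\cong PGL_2(\Z)$. The form
\[
q(x,y)=D\bigl(xv(s)+yv(s')\bigr)=p^{-2}\bigl((\tr(xs+ys'))^2-4\det(xs+ys')\bigr)
\]
has coefficients
\[
q_1=a(p^2a+4),\qquad q_2=2p^2ab+4(a+b-c),\qquad q_3=b(p^2b+4).
\]
Its discriminant is $16\Delta(s,s')/p^4\ne0$. By Theorem~\ref{thm:pall}, each $(a,b,c)$ gives $\lesssim f$ classes.

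The number $f^2$ divides both
\[
2bq_1-aq_2=4a(b-a+c)\qquad\text{and}\qquad2aq_3-bq_2=4b(a-b+c).
\]
If both vanished, then $(b,c)$ would be $(0,a)$ or $(a,0)$, and $q$ would be degenerate. Hence $f\ll X$.

There are $O(X^2)$ pairs $(a,b)$. For each of them there are $\lesssim1$ possible values of $f$, since $f$ divides $q_1\ne0$. Given $a,b,f$, the condition $f^2\mid q_2$ leaves $O(1+X/f^2)$ values of $c$. Since $f(1+X/f^2)\ll X$, there are $\lesssim X^3$ classes in all.

\smallskip
\emph{Counting triples in a class.}
Let $d$ be the hyperbolic distance in the upper half-plane, so that $2\cosh d(i,\gamma i)=\|\gamma\|^2$. The orbit of $i$ is uniformly separated, so any disc of radius $R$ contains $\gamma i$ for $O(e^R)$ elements $\gamma\in SL_2(\Z)$. The matrix $s$ is hyperbolic, and its translation length $\tau$ satisfies $2\cosh(\tau/2)=|\tr s|\asymp p^2X$.

Fix a pair $(s_0,s_0')$ in the class that comes from one of our triples. Any other such pair is $(s,s')=(\alpha^{-1}s_0\alpha,\alpha^{-1}s_0'\alpha)$ with $\alpha\in SL_2(\Z)$. The linear system $s_0\alpha=\alpha s$, $s_0'\alpha=\alpha s'$ has a one-dimensional solution space, by Schur's lemma and $\Delta\ne0$. As $\alpha$ is a primitive integer solution, Cramer's rule gives $\|\alpha\|\le Y^{O(1)}$. Thus $d(i,\alpha i)\ll\log p$.

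If $R$ is the distance from $\alpha i$ to the axis of $s_0$, then
\[
\cosh R\,\sinh\frac\tau2=\sinh\frac{d(\alpha i,s_0\alpha i)}2=\sinh\frac{d(i,si)}2\ll Y^2.
\]
So $e^R\ll K$. The projection of $\alpha i$ to the axis is within $O(\log p)$ of the projection of $i$. Hence $\alpha i$ lies in one of $O(\log p)$ fixed discs of radius $\log K+O(1)$, and there are $O(K\log p)$ choices for $(s,s')$.

Finally, fix $(s,s')$, so that the triple is determined by $\gamma_0$. Let $o$ be the midpoint of $i$ and $si$, and put $z=\gamma_0^{-1}i$. The formula for a median of a hyperbolic triangle gives
\[
2\cosh\frac{d(i,si)}2\,\cosh d(z,o)=\cosh d(z,i)+\cosh d(z,si)=\frac{\|\gamma_0\|^2+\|\gamma_1\|^2}2\le Y^2.
\]
Since $d(i,si)\ge\tau$, we get $\cosh d(z,o)\ll K$. So there are $O(K)$ choices for $\gamma_0$, and $\lesssim K^2$ triples in the class.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck} J.~Beck, On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H os in combinatorial geometry, \emph{Combinatorica} 3 (1983), 281--297.

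\bibitem{BP} V.~Blomer and A.~Pascadi, Bilinear forms with Kloosterman sums via quadratic characters, arXiv:2607.24311.

\bibitem{Bou} J.~Bourgain, A modular Szemer\'edi--Trotter theorem for hyperbolas, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 793--796.

\bibitem{BG} J.~Bourgain and A.~Gamburd, Uniform expansion bounds for Cayley graphs of $SL_2(\F_p)$, \emph{Ann. of Math.} 167 (2008), 625--642.

\bibitem{BK} J.~Bourgain and A.~Kontorovich, On Zaremba's conjecture, \emph{Ann. of Math.} 180 (2014), 137--196.

\bibitem{CM} I.~Calder\'on and M.~Magee, Explicit spectral gap for Schottky subgroups of $SL(2,\Z)$, preprint, 2023.

\bibitem{ELMV} M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel, and A.~Venkatesh, The distribution of closed geodesics on the modular surface, and Duke's theorem, \emph{Enseign. Math.} 58 (2012), 249--313; arXiv:1109.0413.

\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

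\bibitem{Gam} A.~Gamburd, On the spectral gap for infinite index ``congruence'' subgroups of $SL_2(\Z)$, \emph{Israel J. Math.} 127 (2002), 157--200.

\bibitem{Gow} W.~T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

\bibitem{Hel} H.~A. Helfgott, Growth and generation in $SL_2(\Z/p\Z)$, \emph{Ann. of Math.} 167 (2008), 601--623.

\bibitem{Hen1} D.~Hensley, The distribution of badly approximable numbers and continuants with bounded digits, in \emph{Th\'eorie des nombres (Qu\'ebec, 1987)}, de Gruyter, 1989, 371--385.

\bibitem{Hen2} D.~Hensley, Continued fraction Cantor sets, Hausdorff dimension, and functional analysis, \emph{J. Number Theory} 40 (1992), 336--358.

\bibitem{JS} T.~Jordan and T.~Sahlsten, Fourier transforms of Gibbs measures for the Gauss map, \emph{Math. Ann.} 364 (2016), 983--1023.

\bibitem{Kes} H.~Kesten, Symmetric random walks on groups, \emph{Trans. Amer. Math. Soc.} 92 (1959), 336--354.

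\bibitem{Lew} M.~Lewko, A Szemer\'edi--Trotter theorem in arbitrary fields, arXiv:2609.27023.

\bibitem{MX} C.~Miao and R.~Xie, The Szemer\'edi--Trotter estimate in finite field with its applications, arXiv:2609.35190.

\bibitem{Mos} N.~G. Moshchevitin, Sets of the form $A+B$ and finite continued fractions, \emph{Sb. Math.} 198 (2007), 537--557.

\bibitem{MMS1} N.~Moshchevitin, B.~Murphy, and I.~Shkredov, Popular products and continued fractions, \emph{Israel J. Math.} 238 (2020), 807--835; arXiv:1808.05845.

\bibitem{MMS2} N.~Moshchevitin, B.~Murphy, and I.~Shkredov, On Korobov bound concerning Zaremba's conjecture, \emph{Int. Math. Res. Not.} (2026), rnag048; arXiv:2212.14646.

\bibitem{SX} P.~Sarnak and X.~Xue, Bounds for multiplicities of automorphic representations, \emph{Duke Math. J.} 64 (1991), 207--227.

\bibitem{Shk} I.~D. Shkredov, On some results of Korobov and Larcher and Zaremba's conjecture, arXiv:2603.14116.

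\bibitem{Zar} S.~K. Zaremba, La m\'ethode des ``bons treillis'' pour le calcul des int\'egrales multiples, in \emph{Applications of Number Theory to Numerical Analysis}, Academic Press, 1972, 39--119.

\bibitem{Zha} X.~Zhang, Expansion in $SL_2(\Z/q\Z)$ and Zaremba's conjecture, arXiv:2605.02518.

\end{thebibliography}

\end{document}
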